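\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[From Patlak-Keller-Segel to volume-preserving MCF]{A short derivation of volume-preserving mean-curvature flow from the elliptic-parabolic Patlak-Keller-Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The elliptic-parabolic Patlak-Keller-Segel system describes organisms that repel each other and adjust instantly to an attracting chemical. Mellet and Rozowski showed that a large population separates into two phases and that, if the energy converges, the interface moves by volume-preserving mean-curvature flow. We give a short, self-contained proof. It rests on an exact identity for the stress tensor and on the fact that a positive semidefinite matrix annihilates the zeros of its quadratic form. We also correct one clause of the original statement. H\"older-in-time convergence with every exponent below $1/2$ holds for a nonlinear function of the concentration, as the original proof shows, but it is false for the concentration itself.
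\end{abstract}

\maketitle

\section{Introduction}

In the \emph{Patlak-Keller-Segel system} \cite{KS,Patlak}, a density $\rho$ of organisms spreads under a pressure $f'(\rho)$ and drifts up the gradient of a chemical concentration $\phi$. The chemical is produced by the organisms and decays at a rate $\sigma>0$. When the organisms relax much faster than the chemical, their density at each time is
\begin{equation}\label{eq:min}
\rho_\phi:=\operatorname*{arg\,min}\Big\{\int_\Omega f(\rho)-\rho\phi\,dx\ :\ \rho\ge0,\ \int_\Omega\rho\,dx=1\Big\}.
\end{equation}
For a population of size $\eps^{-d}$, a parabolic rescaling then gives the nonlocal equation
\begin{equation}\tag{$P_\eps$}\label{eq:phi}
\left\{
\begin{aligned}
&\pa_t\phi-\Delta\phi=\eps^{-2}(\rho_\phi-\sigma\phi)&&\text{in }Q:=(0,T)\times\Omega,\\
&\na\phi\cdot\bn=0&&\text{on }(0,T)\times\pa\Omega.
\end{aligned}
\right.
\end{equation}
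Here $\Omega\subset\bR^d$ is a bounded, connected, open set with Lipschitz boundary and outer normal $\bn$. The model nonlinearity is $f(u)=u^m/(m-1)$ with $m>2$.

Mellet and Rozowski \cite[Theorem 2.4]{MR} proved that, as $\eps\to0^+$, both $\rho_\phi$ and $\sigma\phi$ approach a multiple $\theta\chi_{E(t)}$ of a characteristic function. If no energy is lost in the limit, they also proved that $E(t)$ is a $BV$ solution of the \emph{volume-preserving mean-curvature flow}
\begin{equation}\tag{$P_0$}\label{eq:V}
V=-\kappa+\Lambda(t)\quad\text{on }\pa E(t)\cap\Omega,\qquad |E(t)|=1/\theta,
\end{equation}
where $V$ is the outer normal velocity and $\kappa$ is the mean curvature.

Their proof compares the energy with a Modica-Mortola functional and establishes equipartition. It treats the curvature term by Reshetnyak's continuity theorem and the velocity term by approximating the normal. It bounds the Lagrange multiplier by means of Neumann problems, Schauder estimates and a covering of the time interval. We replace these steps by three observations.
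\begin{enumerate}
\item Equation \eqref{eq:phi} has an exact stress tensor, built from its own energy density. No comparison error has to be estimated.
\item The quadratic terms whose limits we need are entries of one positive semidefinite matrix of size $d+2$. Convergence of the energy puts $d$ explicit vectors in the kernel of the limit matrix. This produces the velocity and identifies all these terms at once.
\item In the stress identity, the multiplier is the coefficient of the distribution $\na\rho$. This distribution stays away from zero because the limit density is not constant, and so the multiplier is bounded.
\end{enumerate}
Apart from the basic calculus of Sobolev and $BV$ functions \cite{AFP}, we use only weak compactness and the theorems of Rellich, Arzel\`a-Ascoli and Radon-Nikodym.

\subsection{Outline of the paper}
Section \ref{sec:results} states the theorem and the correction. Section \ref{sec:rho} solves \eqref{eq:min} and derives the stress identity. Phase separation is proved in Section \ref{sec:conv}, and the flow \eqref{eq:V} is derived in Sections \ref{sec:V} and \ref{sec:mc}. Section \ref{sec:holder} justifies the correction and plays no part in the proof of the theorem.

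\section{Main results}\label{sec:results}

We keep the hypotheses of \cite[Theorem 2.4]{MR}, with their labels.
\begin{itemize}[leftmargin=3em]
\item[\bf(F1)] $f\in C^1([0,\infty))\cap C^2((0,\infty))$ is strictly convex and $f(0)=f'(0)=0$.
\item[\bf(F2)] For some $m>2$ and $C_1>0$, we have $f(u)\ge C_1u^m$ for all large $u$.
\item[\bf(F4)] For some $a\in\bR$ and $\theta>0$, the function $W(u):=f(u)+au-\frac1{2\sigma}u^2$ is nonnegative on $[0,\infty)$ and vanishes exactly at $0$ and $\theta$.
\end{itemize}
As in \cite{MR}, we also assume throughout that $\theta|\Omega|>1$.

\subsection{Solutions of \texorpdfstring{\eqref{eq:phi}}{the equation}}
The minimizer $\rho_\phi$ is constructed in Lemma \ref{lem:rho}. The energy of $\phi\in H^1(\Omega)$ is
\begin{equation}\label{eq:J}
\sJ_\eps(\phi):=\int_\Omega e_\eps(\phi)\,dx,\qquad
e_\eps(\phi):=\frac\eps2|\na\phi|^2+\frac1\eps\Big[W(\rho_\phi)+\frac1{2\sigma}(\rho_\phi-\sigma\phi)^2\Big].
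\end{equation}
Expanding the square gives
\begin{equation}\label{eq:expand}
W(u)+\frac1{2\sigma}(u-\sigma v)^2=f(u)-uv+au+\frac\sigma2v^2.
\end{equation}
Hence $\rho_\phi$ also minimizes the integral in \eqref{eq:J} among probability densities.

By a \emph{solution} we mean a function
\[
\phi\in H^1(0,T;L^2(\Omega))\cap L^\infty(0,T;H^1(\Omega))\cap L^2(0,T;H^2(\Omega))
\]
that satisfies \eqref{eq:phi} almost everywhere, together with
\begin{equation}\label{eq:diss}
\sJ_\eps(\phi(t))+\frac12\int_0^t\!\!\int_\Omega\eps|\pa_t\phi|^2\,dx\,dt'\le\sJ_\eps(\phi(0))\qquad\text{for all }t\in[0,T].
\end{equation}
The theorem of Mellet and Rozowski concerns the solutions of this kind that \cite[Theorem 2.2]{MR} provides for nonnegative data in $H^1(\Omega)$. Our proof applies to any solution.

\subsection{The singular limit}
Set $Z:=\{0,\theta/\sigma\}$ and
\begin{equation}\label{eq:U}
U(v):=\min_{u\ge0}\Big[W(u)+\frac1{2\sigma}(u-\sigma v)^2\Big],\qquad
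F(v):=\int_0^v\sqrt{2U(w)}\,dw,\qquad \gamma:=\frac\sigma\theta F\Big(\frac\theta\sigma\Big).
\end{equation}
Thus $F(v)=\gamma v$ on $Z$. In the notation of \cite{MR}, $U(v)=W_\sigma(\sigma v)$ and $\gamma$ is the same constant. For $\phi\in BV(\Omega;Z)$ with mass $1/\sigma$, the limit energy is $\sJ_0(\phi):=\gamma\int_\Omega|\na\phi|$.

\begin{theorem}[Phase separation and conditional convergence, after \cite{MR}]\label{thm:main}
Assume {\rm(F1)}, {\rm(F2)} and {\rm(F4)}. Let $\eps_n\to0^+$, let $\phi_n$ be a solution of $(P_{\eps_n})$ with $\sJ_{\eps_n}(\phi_n(0))\le M$, and put $\rho_n:=\rho_{\phi_n}$.
\begin{enumerate}[label=(\roman*)]
\item There are a subsequence and a function
\[
\phi^0\in C^{0,1/2}([0,T];L^1(\Omega))\cap L^\infty(0,T;BV(\Omega;Z))\cap BV(Q),\qquad \int_\Omega\phi^0(t)\,dx\equiv\frac1\sigma,
\]
such that
\begin{equation}\label{eq:convq}
\phi_n(t)\to\phi^0(t)\quad\text{and}\quad\rho_n(t)\to\sigma\phi^0(t)\qquad\text{in }L^q(\Omega),\text{ uniformly in }t\in[0,T].
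\end{equation}
This holds for $1\le q\le2$, and for every finite $q$ if $d=1$. In particular it holds for all $q\in[1,\frac d{d-1})$. Moreover,
\begin{equation}\label{eq:convs}
F(\phi_n)\to\gamma\phi^0\qquad\text{in }C^{0,s}([0,T];L^1(\Omega))\text{ for all }s\in(0,1/2).
\end{equation}

\item Suppose in addition that
\begin{equation}\label{eq:EA}
\lim_{n\to\infty}\int_0^T\sJ_{\eps_n}(\phi_n(t))\,dt=\int_0^T\sJ_0(\phi^0(t))\,dt.
\end{equation}
Write $\mu:=|\na\phi^0|\,dt$, $\nu:=\na\phi^0/|\na\phi^0|$ and $\phi_\init:=\lim_n\phi_n(0)$. Then there exist $V\in L^2(Q;\mu)$ and $\Lambda\in L^2(0,T)$ such that
\begin{equation}\label{eq:vel}
\int_Q\phi^0\,\pa_t\zeta\,dx\,dt+\int_\Omega\phi_\init\,\zeta(0)\,dx=-\int_QV\zeta\,d\mu
\end{equation}
for all $\zeta\in C^1(\overline Q)$ with $\zeta(T)=0$, and
\begin{equation}\label{eq:law}
\int_QV\,\xi\cdot\nu\,d\mu=\int_Q\big(\dv\xi-\nu\otimes\nu:D\xi\big)\,d\mu+\int_Q\Lambda(t)\,\xi\cdot\nu\,d\mu
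\end{equation}
for all $\xi\in C^1(\overline Q;\bR^d)$ with $\xi\cdot\bn=0$ on $\pa\Omega$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} contains every assertion of \cite[Theorem 2.4]{MR} but one. There, the H\"older convergence \eqref{eq:convs} is stated for $\phi_n$ itself, although \cite[Proposition 6.1]{MR} proves it only for a truncation of $F(\phi_n)$. The statement for $\phi_n$ is false. The next result shows that no exponent $s>0$ is valid under the stated hypotheses alone, and it gives the exact range for nondegenerate wells.

\begin{proposition}[H\"older exponent of the chemoattractant]\label{prop:holder}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every $f$ satisfying {\rm(F1)}, {\rm(F2)} and {\rm(F4)}, there are nonnegative initial data of bounded energy for which no subsequence of $(\phi_n)$ converges in $C^{0,1/4}([0,T];L^1(\Omega))$.
\item If $W(u)\ge c\dist(u,\{0,\theta\})^2$ for some $c>0$, then in Theorem \ref{thm:main}-(i) we also have $\phi_n\to\phi^0$ in $C^{0,s}([0,T];L^2(\Omega))$ for all $s<1/4$.
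\item For every $s>0$, there are $f$ and $\Omega$ satisfying our hypotheses, and nonnegative initial data of bounded energy, for which no subsequence of $(\phi_n)$ is bounded in $C^{0,s}([0,T];L^1(\Omega))$.
\end{enumerate}
\end{proposition}

Part (ii) covers the power laws, for which $W'(0)>0$ and $W''(\theta)=\frac{m-2}{2\sigma}>0$.

\subsection{Relationship to prior work}
The mass-conserving Allen-Cahn equation of Rubinstein and Sternberg \cite{RS} is the classical approximation of \eqref{eq:V}. Its convergence was proved by Bronsard and Stoth \cite{BS} under radial symmetry, and by Chen, Hilhorst and Logak \cite{CHL} while the flow is smooth. Laux and Simon \cite{LS} obtained $BV$ solutions under an assumption of the type \eqref{eq:EA}, which goes back to Luckhaus and Sturzenhecker \cite{LSt}. After \cite{MR}, Rozowski \cite{R} treated the fully parabolic system, again assuming convergence of the energy. Jang and Mellet \cite{JM} removed that assumption for $d=2,3$ and a particular congested nonlinearity, using a weaker, varifold notion of solution.

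Several ingredients below are borrowed. The function $F$ is that of Modica and Mortola \cite{MM}, and its use for compactness in time is classical \cite{BK}. The formula for $\rho_\phi$, the potential $U$ and the approximate multiplier are in \cite{MR}; see also \cite{M,JM} for the role of the Legendre transform. Testing against $\xi\cdot\na\phi$ follows Luckhaus and Modica \cite{LM}. Our Lemma \ref{lem:stress} rearranges the first step in the proof of \cite[Proposition 8.2]{MR} so that no remainder appears. Bounding a multiplier with a vector field that changes the volume is also standard \cite{Chen,LS,MR}; we only avoid constructing the field.

The square completed in \eqref{eq:square} is a pointwise form of the tilt excess, or relative energy, of \cite{LS,FLS,HL}. Those works compare the normal with a regular vector field. We complete the square after passing to the limit, when the measurable normal can be used directly. Positivity of a space-time Gram matrix has been used by Dai, Fu, Wang and Wang \cite[Proposition 5.2]{DFWW} to bound the action of planar Allen-Cahn systems from below.

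\section{The \texorpdfstring{$\rho$}{rho} equation and the stress identity}\label{sec:rho}

By (F1) and (F2), $f'$ is an increasing homeomorphism of $[0,\infty)$, and $f'(u)\ge f(u)/u\ge C_1u^{m-1}$ for large $u$. Hence the maximum in
\[
f^*(v):=\max_{u\ge0}\,\big(uv-f(u)\big)
\]
is attained only at $u=g(v):=(f')^{-1}(v_+)$, and
\begin{equation}\label{eq:g}
f^*\in C^1(\bR),\qquad (f^*)'=g,\qquad 0\le g(v)\le C\big(1+|v|^{\frac1{m-1}}\big).
\end{equation}

\begin{lemma}[The minimizer]\label{lem:rho}
For $\phi\in L^2(\Omega)$, problem \eqref{eq:min} has the unique solution $\rho_\phi=g(\phi-\ell)\in L^m(\Omega)$. Here $\ell=\ell(\phi)$ is the only number for which this function has integral $1$.
\end{lemma}

\begin{proof}
The map $\ell\mapsto\int_\Omega g(\phi-\ell)\,dx$ is continuous. It decreases from $+\infty$ to $0$, strictly so while it is positive. This determines $\ell$, and \eqref{eq:g} gives $g(\phi-\ell)\in L^{2(m-1)}\subset L^m$. Every probability density $\rho$ satisfies
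\[
\int_\Omega f(\rho)-\rho\phi\,dx=\int_\Omega f(\rho)-\rho(\phi-\ell)\,dx-\ell\ \ge\ -\int_\Omega f^*(\phi-\ell)\,dx-\ell,
\]
with equality exactly when $\rho=g(\phi-\ell)$.
\end{proof}

The sets $\{\phi:\ell(\phi)>c\}=\{\phi:\int_\Omega g(\phi-c)\,dx>1\}$ are open in $L^2(\Omega)$, so $\ell$ is measurable in time along a solution. We will use the chain rule in the following form. If $H\in C^1(\bR)$, $|H'(v)|\le C(1+|v|)$ and $\phi\in H^1$, then $H(\phi)\in W^{1,1}$ and $\na H(\phi)=H'(\phi)\na\phi$.

\begin{lemma}[Stress identity]\label{lem:stress}
Let $\phi$ be a solution of \eqref{eq:phi}. Put $\rho:=\rho_\phi$, $e:=e_\eps(\phi)$ and $\lambda(t):=\big(a-\ell(\phi(t))\big)/\eps$. For a.e.\ $t$, every $\xi\in C^1(\overline\Omega;\bR^d)$ with $\xi\cdot\bn=0$ satisfies
\begin{equation}\label{eq:stress}
\int_\Omega\eps\,\pa_t\phi\,\na\phi\cdot\xi\,dx=\int_\Omega\big(e\,\Id-\eps\na\phi\otimes\na\phi\big):D\xi\,dx-\lambda\int_\Omega\rho\dv\xi\,dx.
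\end{equation}
\end{lemma}

\begin{proof}
Fix a time at which $\phi\in H^2(\Omega)$ and \eqref{eq:phi} holds. Since $f(\rho)-\rho(\phi-\ell)=-f^*(\phi-\ell)$, formula \eqref{eq:expand} gives
\[
e-\lambda\rho=\frac\eps2|\na\phi|^2+\frac1\eps\Big[\frac\sigma2\phi^2-f^*(\phi-\ell)\Big].
\]
Therefore $S:=\eps\na\phi\otimes\na\phi-(e-\lambda\rho)\Id$ belongs to $W^{1,1}(\Omega)$. As $(f^*)'(\phi-\ell)=\rho$, we find
\[
\dv S=\Big[\eps\Delta\phi+\frac1\eps(\rho-\sigma\phi)\Big]\na\phi=\eps\,\pa_t\phi\,\na\phi.
\]
Multiply by $\xi$ and integrate by parts. The boundary term $\xi\cdot S\bn$ vanishes because $\na\phi\cdot\bn=\xi\cdot\bn=0$.
\end{proof}

\section{Convergence of the density and chemoattractant}\label{sec:conv}

By \eqref{eq:expand}, the minimum in \eqref{eq:U} is attained and $U(v)=\frac\sigma2v^2-f^*(v-a)$. Thus $U$ is continuous, and $U(v)\sim\frac\sigma2v^2$ as $|v|\to\infty$ by \eqref{eq:g}. By (F4), $U$ is nonnegative and vanishes exactly on $Z$. Consequently
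\[
c_r:=\inf\Big\{\frac{F'(v)}{\dist(v,Z)}\ :\ \dist(v,Z)\ge r\Big\}>0\qquad\text{for every }r>0.
\]
On any interval of length $L\ge8r$, we have $\dist(\cdot,Z)\ge L/8$ on a subset of measure at least $L/2$. So $F$ increases by at least $c_rL^2/16$ across that interval, and
\begin{equation}\label{eq:inverse}
|v-w|^2\le64r^2+\frac{16}{c_r}\,|F(v)-F(w)|\qquad\text{for all }v,w\in\bR,\ r>0.
\end{equation}

From now on we write $e_n:=e_{\eps_n}(\phi_n)$, $\psi_n:=F(\phi_n)$ and
\[
\alpha_n:=\sqrt{2U(\phi_n)/\eps_n},\qquad\beta_n:=\sqrt{\eps_n}\,\na\phi_n,\qquad\omega_n:=\sqrt{\eps_n}\,\pa_t\phi_n.
\]
The chain rule and the definition of $U$ give
\begin{equation}\label{eq:products}
\na\psi_n=\alpha_n\beta_n,\qquad\pa_t\psi_n=\alpha_n\omega_n,\qquad\tfrac12\big(\alpha_n^2+|\beta_n|^2\big)\le e_n,
\end{equation}
and \eqref{eq:diss} gives
\begin{equation}\label{eq:bounds}
\sup_{t\in[0,T]}\int_\Omega e_n(t)\,dx\le M,\qquad\int_Q\omega_n^2\,dx\,dt\le2M.
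\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}-(i)]
Since $|F|\le C(1+U)$, we obtain from \eqref{eq:products}, \eqref{eq:bounds} and Cauchy-Schwarz that
\begin{equation}\label{eq:psi}
\|\psi_n(t)\|_{L^1}\le C,\qquad\|\na\psi_n(t)\|_{L^1}\le M,\qquad\|\psi_n(t)-\psi_n(t')\|_{L^1}\le2M|t-t'|^{1/2},
\end{equation}
and that $(\psi_n)$ is bounded in $W^{1,1}(Q)$. By Rellich and Arzel\`a-Ascoli, a subsequence converges in $C([0,T];L^1(\Omega))$. Interpolation with the last bound in \eqref{eq:psi} gives convergence in $C^{0,s}([0,T];L^1(\Omega))$ for $s<1/2$.

Since $r$ is arbitrary in \eqref{eq:inverse}, the sequence $(\phi_n)$ is then Cauchy in $C([0,T];L^2(\Omega))$. Call its limit $\phi^0$. Fatou's lemma and $\int_\Omega U(\phi_n(t))\,dx\le M\eps_n$ show that $\phi^0(t)$ takes its values in $Z$. Hence the limit of $\psi_n$ is $F(\phi^0)=\gamma\phi^0$, which is \eqref{eq:convs}. The bounds on $\psi_n$ give the regularity of $\phi^0$ by lower semicontinuity. Next, \eqref{eq:J} yields
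\[
\|\rho_n(t)-\sigma\phi_n(t)\|_{L^2}^2\le2\sigma M\eps_n.
\]
This proves \eqref{eq:convq} for $q\le2$, and it shows that $\sigma\phi^0(t)$ has integral $1$.

Finally let $d=1$. Then \eqref{eq:psi} bounds $\psi_n$ uniformly, so $|\phi_n|\le K$ for some $K$. With $\ell=\ell(\phi_n(t))$, the mass constraint gives $g(-K-\ell)\le1/|\Omega|$. Thus $-\ell\le K+f'(1/|\Omega|)$, and $\rho_n\le g(K-\ell)$ is uniformly bounded as well. So \eqref{eq:convq} holds for every finite $q$.
\end{proof}

\section{The velocity}\label{sec:V}

The spatial gradient of $\phi^0$, as a measure on $Q$, is $\nu\mu$, and its total variation is $\mu$. We extend $\mu$ by zero to the compact set $\overline Q$. In this section $\wto$ denotes convergence of measures against all functions in $C(\overline Q)$. The conclusions of Theorem \ref{thm:main}-(ii) concern only $\phi^0$, so we are free to pass to further subsequences.

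\begin{proposition}[Limits of the quadratic terms]\label{prop:gram}
Assume \eqref{eq:EA}. There is $V\in L^2(Q;\mu)$ such that, along a subsequence,
\[
e_n\wto\gamma\mu,\qquad\beta_n\otimes\beta_n\wto\gamma\,\nu\otimes\nu\,\mu,\qquad\alpha_n\omega_n\wto\gamma V\mu,\qquad\omega_n\beta_n\wto\gamma V\nu\,\mu.
\]
\end{proposition}

\begin{proof}
Let $X_n:=(\alpha_n,\beta_n,\omega_n)$, and label its $d+2$ components by $0,1,\dots,d,\tau$. By \eqref{eq:products} and \eqref{eq:bounds}, both $X_n\otimes X_n$ and $e_n$ are bounded in $L^1(Q)$. Along a subsequence,
\[
X_n\otimes X_n\wto G\,\pi,\qquad e_n\wto e\,\pi,
\]
where $\pi$ is a finite positive measure on $\overline Q$ dominating both limits, and $G$, $e$ are the densities. We have $(z\cdot X_n)^2\ge0$ for each rational vector $z$. Hence the symmetric matrix $G$ is positive semidefinite $\pi$-a.e. In the same way, \eqref{eq:products} gives $e\ge\frac12\sum_{i=0}^dG_{ii}$.

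Put $P:=(G_{01},\dots,G_{0d})$. Since $\alpha_n\beta_n=\na\psi_n$ and $\psi_n\to\gamma\phi^0$ in $L^1(Q)$, we have $P\pi=\gamma\nu\mu$ in the open set $Q$. Thus $\chi_Q|P|\pi=\gamma\mu$. After redefining $\nu$ on a $\mu$-null set, we may assume that $|\nu|=1$ and $P=|P|\nu$ on all of $\overline Q$.

For $1\le i\le d$, let $z_i\in\bR^{d+2}$ have the entry $-\nu_i$ in place $0$, the entry $1$ in place $i$, and zeros elsewhere. Then, $\pi$-a.e.,
\begin{equation}\label{eq:square}
e\ \ge\ \frac12\sum_{i=0}^dG_{ii}\ =\ |P|+\frac12\sum_{i=1}^dz_i\cdot Gz_i\ \ge\ |P|\ \ge\ \chi_Q|P|.
\end{equation}
Assumption \eqref{eq:EA} says that the two ends of this chain have the same integral, namely $\gamma\mu(Q)$. So equality holds throughout. In particular $e=|P|$, $e\pi=\gamma\mu$ and $z_i\cdot Gz_i=0$. As $G$ is positive semidefinite, it follows that $Gz_i=0$. In other words,
\begin{equation}\label{eq:kernel}
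G_{ki}=\nu_i\,G_{k0}\qquad\text{for }1\le i\le d\text{ and every index }k.
\end{equation}

Taking $k=0$ gives $G_{00}=|P|=e$. Taking $k=j\in\{1,\dots,d\}$ gives $G_{ji}=\nu_i\nu_je$. Define $V:=G_{\tau0}/e$ where $e>0$, and $V:=0$ elsewhere. The inequality $G_{\tau0}^2\le G_{00}G_{\tau\tau}=e\,G_{\tau\tau}$ shows that $G_{\tau0}=Ve$ and $V^2e\le G_{\tau\tau}$, so that $V\in L^2(Q;\mu)$. Finally, $k=\tau$ in \eqref{eq:kernel} gives $G_{\tau i}=V\nu_ie$. Since $e\pi=\gamma\mu$, all four limits are identified.
\end{proof}

\section{Volume-preserving mean-curvature flow}\label{sec:mc}

Let $\lambda_n$ be the multiplier that Lemma \ref{lem:stress} attaches to $\phi_n$.

\begin{proposition}[Bound on the Lagrange multiplier]\label{prop:LM}
We have $\limsup_n\|\lambda_n\|_{L^2(0,T)}<\infty$.
\end{proposition}

\begin{proof}
The formula
\[
N(u):=\sup\Big\{\int_\Omega u\dv\xi\,dx\ :\ \xi\in C_c^1(\Omega;\bR^d),\ \|\xi\|_{C^1}\le1\Big\}
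\]
defines a continuous seminorm on $L^1(\Omega)$. It vanishes only on constants, because $\Omega$ is connected. By \eqref{eq:stress}, \eqref{eq:products} and \eqref{eq:bounds},
\[
|\lambda_n(t)|\,N(\rho_n(t))\le C\big(1+\|\omega_n(t)\|_{L^2(\Omega)}\big)\qquad\text{for a.e.\ }t,
\]
and the right-hand side is bounded in $L^2(0,T)$.

The function $\sigma\phi^0(t)$ has values in $\{0,\theta\}$ and integral $1\in(0,\theta|\Omega|)$, so it is not constant. Hence the continuous function $t\mapsto N(\sigma\phi^0(t))$ has a positive minimum on $[0,T]$. By \eqref{eq:convq}, $N(\rho_n(t))$ exceeds half of this minimum for all $t$ once $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}-(ii)]
For $\zeta\in C^1(\overline Q)$ with $\zeta(T)=0$, \eqref{eq:products} gives
\[
\int_Q\psi_n\,\pa_t\zeta\,dx\,dt+\int_\Omega\psi_n(0)\,\zeta(0)\,dx=-\int_Q\alpha_n\omega_n\,\zeta\,dx\,dt.
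\]
By \eqref{eq:convs} and Proposition \ref{prop:gram}, the limit of this identity is $\gamma$ times \eqref{eq:vel}.

Now let $\xi$ be as in \eqref{eq:law}. Integrating \eqref{eq:stress} in time, we get
\begin{equation}\label{eq:last}
\int_Q\omega_n\beta_n\cdot\xi\,dx\,dt=\int_Q\big(e_n\Id-\beta_n\otimes\beta_n\big):D\xi\,dx\,dt-\int_0^T\lambda_n\int_\Omega\rho_n\dv\xi\,dx\,dt.
\end{equation}
By Proposition \ref{prop:LM}, we may assume that $\sigma\lambda_n/\gamma$ converges weakly in $L^2(0,T)$ to some $\Lambda$. By \eqref{eq:convq} and $\xi\cdot\bn=0$,
\[
-\int_\Omega\rho_n\dv\xi\,dx\ \longrightarrow\ -\sigma\int_\Omega\phi^0\dv\xi\,dx=\sigma\int_\Omega\xi\cdot\na\phi^0\qquad\text{uniformly in }t.
\]
This gives the limit of the last term in \eqref{eq:last}, and Proposition \ref{prop:gram} gives the limits of the others. The result is $\gamma$ times \eqref{eq:law}.
\end{proof}

\section{The H\"older exponent (Proof of Proposition \ref{prop:holder})}\label{sec:holder}

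We write $\eps$ for $\eps_n$ and set $R(z):=\min\{1,z_+\}$. Recall that inserting any probability density in place of $\rho_\phi$ in \eqref{eq:J} gives an upper bound for $\sJ_\eps(\phi)$.

\begin{proof}[Proof of (i)]
Since $\theta|\Omega|>1$, we can choose $b_\eps$ so that $u_\eps(x):=\theta R\big((b_\eps-x_1)/\eps\big)$ has integral $1$. Take
\[
\phi_n(0):=u_\eps/\sigma+\sqrt\eps.
\]
The layer $\{0<u_\eps<\theta\}$ has volume $O(\eps)$, so the competitor $u_\eps$ shows that the energy is bounded. Integrating \eqref{eq:phi} over $\Omega$ gives a linear equation for the mass, whose solution is
\[
\int_\Omega\phi_n(t)\,dx=\frac1\sigma+|\Omega|\sqrt\eps\,\exp\Big(-\frac{\sigma t}{\eps^2}\Big).
\]
Any limit $\phi^0$ thus has constant mass. Comparing the times $0$ and $\eps^2$, we see that the $C^{0,1/4}([0,T];L^1(\Omega))$ seminorm of $\phi_n-\phi^0$ is at least $|\Omega|(1-\exp(-\sigma))$ for all large $n$.
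\end{proof}

\begin{proof}[Proof of (ii)]
The hypothesis and the triangle inequality give $U\ge c'\dist(\cdot,Z)^2$ with $c'>0$. Hence $\inf_rc_r>0$, and we may let $r\to0$ in \eqref{eq:inverse}. With \eqref{eq:psi}, this yields
\[
\|\phi_n(t)-\phi_n(t')\|_{L^2}^2\le C|t-t'|^{1/2}.
\]
Interpolation with \eqref{eq:convq} finishes the proof.
\end{proof}

\begin{proof}[Proof of (iii)]
We use a flat well, near which diffusion quickly erases a fairly large oscillation.

\smallskip\noindent{\bf Step 1: The data.}
Fix an even integer $p>1/s$. Let $\Omega=(0,2)$, $\sigma=\theta=1$, $a=0$ and
\[
W(u):=c_0u^2(u-1)^p,\qquad f(u):=\tfrac12u^2+W(u).
\]
We take $c_0>0$ so small that $f''\ge\frac12$ on $[0,\infty)$. Then (F1), (F2) and (F4) hold, $g$ is Lipschitz, and $f''\ge1$ near $u=1$.

Let $0\le\chi\le1$ be a smooth function equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,2]$. With $\delta:=\eps^{1/p}$ and $h:=\delta\sqrt\eps$, set
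\[
\phi_n(0,x):=R\big((b_\eps-x)/\eps\big)+\delta\chi(x)\cos(x/h),
\]
where $b_\eps\to1$ is chosen to make the integral $1$. For small $\eps$ this function is nonnegative. Using it as the competing density, we bound its energy by $C(1+\delta^p/\eps+\eps\delta^2/h^2)=3C$.

\smallskip\noindent{\bf Step 2: A good time and a good interval.}
From any subsequence, extract one along which Theorem \ref{thm:main}-(i) holds. By \eqref{eq:bounds}, there are times $t_n\in(0,\eps)$ at which the equation holds, $\phi_n\in H^2(\Omega)$ and $\|\pa_t\phi_n\|_{L^2}\le C/\eps$. Functions are evaluated at $t_n$ unless another time is shown, and primes on them denote $x$-derivatives.

Cut $(0,\frac12)$ into $J$ equal intervals. By \eqref{eq:psi}, the oscillation of $\psi_n$ is at most $M/J$ on one of them, say $I$. After a further extraction, $I$ does not depend on $n$. By \eqref{eq:inverse} and the Lipschitz bound on $g$, the oscillation of $\rho_n$ on $I$ is as small as we wish when $J$ is large. Also $\rho_n\to1$ in $L^1(I)$, by \eqref{eq:convq} and because $\phi^0(t_n)\to\phi^0(0)=\chi_{(0,1)}$. We can therefore fix $J$ so that $\rho_n\ge\frac12$ and $f''(\rho_n)\ge1$ on $I$ for all large $n$.

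\smallskip\noindent{\bf Step 3: The oscillation has disappeared.}
On $I$ we have $\rho_n'=\phi_n'/f''(\rho_n)$, so $(\phi_n-\rho_n)'\phi_n'\ge0$. Fix a nonzero $\eta\in C_c^\infty(I)$ with $\eta\ge0$. The equation gives
\[
\int_I(\phi_n''-\pa_t\phi_n)(\eta^2\phi_n')'\,dx=-\eps^{-2}\int_I\eta^2(\phi_n-\rho_n)'\phi_n'\,dx\le0.
\]
By Young's inequality, $\|\eta\phi_n''\|_{L^2}\le C\big(\|\pa_t\phi_n\|_{L^2}+\|\phi_n'\|_{L^2}\big)\le C/\eps$. Two integrations by parts now yield
\[
\Big|\int_I\eta\,\phi_n(t_n)\cos(x/h)\,dx\Big|\le h^2\|(\eta\phi_n)''\|_{L^1}\le Ch^2/\eps=C\delta^2.
\]
At time $0$ the same integral equals $\frac\delta2\int_I\eta\,dx+O(h)$. Hence $\|\phi_n(t_n)-\phi_n(0)\|_{L^1}\ge c\,\delta$ for some $c>0$ and all large $n$. Since $t_n<\eps$, the $C^{0,s}$ seminorm of $\phi_n$ is at least $c\,\eps^{1/p-s}$, which tends to infinity.
\end{proof}

\end{document}
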